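# Binding thresholds for pentaquarks on the lattice with dynamical Wilson fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a $uudd\bar s$ pentaquark is bound in $(3+1)$-dimensional SU(3) lattice QCD with dynamical Wilson quarks, at small hopping parameters and strong coupling. The answer depends on the ratio $r=\kappa/\kappa_s$ of the light and strange hopping parameters. Binding sets in at $r_-\simeq4.81$ for negative parity and at $r_+\simeq14.3$ for positive parity, and both values are given in closed form. Below these values there is no bound state of any spin or isospin. There is also no state at threshold and no narrow resonance in the low-lying continuum, whatever interpolating field is used. For $r<r_-$ the spectral weight of the lowest levels falls as $1/L^3$. The proofs control all orders of the strong-coupling and hopping expansions.

## I. INTRODUCTION

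The reported $\Theta^+(1540)$ led to many lattice searches in the $uudd\bar s$ channel. Mathur *et al.* [1] found no bound state with $I=0,1$ and $J^P=1/2^\pm$, and identified their lowest levels as $KN$ scattering states from the volume dependence of the spectral weight. Their calculation was quenched and used two volumes. As they noted, it could not exclude a pentaquark within about 100 MeV of the $S$-wave threshold.

Later simulations used more interpolating fields [2] and reached physical quark masses, where the leading-order HAL QCD potential gives no $S$-wave bound state or resonance [3]. The spectral-weight test has been studied in quantum-mechanical models [4].

Analytic results exist in several limits. Bound states with the color structure of two singlets have been excluded in weakly coupled nonrelativistic QCD, with numerical evidence against other color structures [5]. Binding with a heavy antiquark has been argued for at large $N_c$ [6]. The closest work to ours is the strong-coupling program of Faria da Veiga, O'Carroll and collaborators. It treats two baryons in $3+1$ dimensions [7], and meson–baryon systems in $2+1$ dimensions [8], in the ladder approximation to the Bethe–Salpeter equation.

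Here we solve the $uudd\bar s$ problem at strong coupling in $3+1$ dimensions, with sea quarks and with no ladder approximation. In this regime both conclusions of Ref. [1] become theorems. The null result extends to all quantum numbers and all interpolating fields, and the near-threshold possibility is closed. We also find the quark masses at which the null result fails. The regime has heavy quarks and is far from the continuum limit, so the result does not replace simulations at the physical point.

## II. INTERPOLATING FIELDS

We use lattice units, a periodic box of side $L$, and the Wilson action

$$
S=\sum_{x,f}\Big\{\bar\psi_{fx}\psi_{fx}-\kappa_f\sum_\mu\big[\bar\psi_{fx}(1-\gamma_\mu)U_{x\mu}\psi_{f,x+\mu}+\bar\psi_{f,x+\mu}(1+\gamma_\mu)U^\dagger_{x\mu}\psi_{fx}\big]\Big\}-\frac\beta3\sum_p{\rm Re\,tr}\,U_p .
$$

The couplings satisfy $\kappa_u=\kappa_d=\kappa\ge\kappa_s>0$ and $\beta\ge0$. Put

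$$
r=\kappa/\kappa_s,\qquad \epsilon=\max(\kappa,\beta),\qquad \lambda=e^{-E_0}=(2\kappa)^4(2\kappa_s).
$$

Distances $|x|$ are in the maximum norm. Spin $1/2$ means the representation $G_1$ of the double cubic group.

An interpolating field $\bar\chi$ is any gauge-invariant polynomial in finitely many fields at times $\le0$ that creates a net four light quarks and one strange antiquark. This includes the fields of Ref. [1] and their extended versions. Let $\chi(x,t)$ be the reflected field, translated to times $\ge t$. Reflection positivity [9,10] gives, for $\kappa<1/6$ and $t\ge2$,

$$
G(t)=\sum_x\langle\chi(x,t)\,\bar\chi\rangle=\int e^{-Et}\,d\mu_\chi(E),\qquad \mu_\chi\ge0. \tag{1}
$$

In a box, the masses of the atoms of $\mu_\chi$ are the spectral weights. A stable pentaquark is an atom of the infinite-volume measure.

We shall use the transfer matrix in temporal gauge. With $\gamma_0$ diagonal, write $\psi=(a,b^\dagger)^T$ and $\bar\psi=(a^\dagger,-b)$. The factor $e^{-\bar\psi\psi}$ is then the fermionic coherent-state measure, and the path integral is an alternating product of two operators.

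- Each time slice gives $A$, the exponential of the spatial hopping and plaquette terms of $-S$, ordered with annihilators on the left.
- Each layer between two slices gives $D=(2\kappa)^{n_l}(2\kappa_s)^{n_s}\prod_\ell k_\ell$. Here $n_l$ and $n_s$ count light and strange quarks plus antiquarks. The operator $k_\ell$ is the normalized convolution with $\exp(\frac\beta3{\rm Re\,tr}\,U)$ on the link $\ell$.

A free temporal boundary corresponds to the state $|{\rm vac}\rangle$, which has no fermions and is constant in $U$.

In the pentaquark sector $D/\lambda$ is analytic in the couplings. At zero couplings it is the projector $\Pi$ onto the *valence states*. These contain exactly four light quarks and one $\bar s$, are constant in $U$, and are color singlets at each site.

By triality, a valence state has a baryon at a site $x$ and a meson at a site $y$, or else all five fermions on one site. The baryon has the 20 symmetric spin–isospin states of $N$ and $\Delta$. The meson has the 8 states of $K$ and $K^*$, created by

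$$
m^\dagger_{i\sigma}=3^{-1/2}\sum_c a^\dagger_{ci}b^\dagger_{c\sigma},
$$

where $c$ is color, $i=1,\dots,4$ is light spin–isospin and $\sigma$ is the $\bar s$ spin.

Let $X$ be the sum of the three transpositions of spin–isospin between the quark in the meson and a quark in the baryon. Under SU(4), $20\otimes4=[4]\oplus[31]$, with dimensions 35 and 45, and

$$
X=3\ \text{ on }[4],\qquad X=-1\ \text{ on }[31].
$$

Put $Q^{ij}=\sum_ca^\dagger_{ci}a_{cj}$. On states without antiquarks, $m_{i\sigma}m^\dagger_{j\sigma'}=\delta_{\sigma\sigma'}(\delta_{ij}-Q^{ji}/3)$. The baryon–meson products on one site therefore have the Gram matrix

$$
\tau^2=1-X/3. \tag{2}
$$

In any one-site valence state the four quarks have color symmetry $[211]$, and hence spin–isospin symmetry $[31]$. There are $45\times2=90$ such states, which is the rank of $\tau^2$. So the products span all of them, including diquark–diquark–antiquark states. This parallels the Fierz relation of Ref. [1].

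After normalizing the one-site products, we identify the valence space with wave functions of $(x,y)$ with values in $\mathbb C^{160}$. The 70 components with $X=3$ are missing at $x=y$. At zero total momentum the wave functions depend on $\rho=y-x$. Even functions have negative parity and odd functions have positive parity.

## III. RESULTS AND DISCUSSION

Let $\omega(p)=-2\sum_{j=1}^3\cos p_j$, and let $\int_p$ be the normalized Brillouin-zone integral. Two known lattice integrals [11] enter:

$$
\nu=\int_p\frac{6}{\omega+6}-1=0.516386\ldots,
$$

$$
\nu_T=\int_p\frac{2\sin^2p_1}{\omega+6}=1-\frac{7(1+\nu)}{18}-\frac{3}{\pi^2(1+\nu)}=0.20984\ldots
$$

Here $1+\nu$ is Watson's integral. Define

$$
r_-=\frac3\nu-1\simeq4.81,\qquad r_+=\frac3{\nu_T}\simeq14.3 . \tag{3}
$$

Let $E_{\rm th}$ be the sum of the rest masses of the lightest nonstrange baryon and the lightest $S=+1$ meson. We shall see that the $KN$, $K^*N$, $K\Delta$ and $K^*\Delta$ thresholds agree up to $O(\kappa^2\epsilon)$. Their ordering is not needed. For bounded $r$, the two-hadron continuum has width close to $12\kappa\kappa_s$.

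**Theorem.** *For every $\delta>0$ there is an $\epsilon_*>0$ such that the following hold for $\epsilon\le\epsilon_*$.*

*(a) Let $P=\pm$ and $r\le r_P-\delta$. For every $\chi$ of parity $P$, the infinite-volume measure $\mu_\chi$ vanishes below $E_{\rm th}$. On $[E_{\rm th},E_{\rm th}+11\kappa\kappa_s]$ it is absolutely continuous, with*

$$
\frac{d\mu_\chi}{dE}\le\frac{C}{\kappa\kappa_s}, \tag{4}
$$

*where $C$ depends only on $\chi$ and $\delta$. If $r\le2.9$, this holds on all of $[E_{\rm th},E_{\rm th}+1]$.*

*(b) Let $r\ge r_P+\delta$. For both $I=0$ and $I=1$ there is a bound state of spin $1/2$ and parity $P$, with binding energy*

$$
\kappa\kappa_s(|z_P|-6)+O(\kappa^2\epsilon)\ \ge\ c_\delta\kappa^2>0 .
$$

*The numbers $z_P<-6$ are the roots of Eqs. (13) and (14).*

*(c) Fix couplings with $r\le r_--\delta$ and let $L\to\infty$. All levels of $\mu_\chi$ below $E_{\rm th}+L^{-5/2}$ lie at $E_{\rm th}+O(L^{-3})$. Their total weight $W_\chi(L)$ satisfies $L^3W_\chi(L)\to W_\chi^*<\infty$, and $W^*_\chi>0$ for a suitable $\chi$. In case (b), the total weight of the levels that approach the bound state tends to a positive constant for a suitable $\chi$.*

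Equation (4) is the sense in which narrow resonances are excluded: a peak of weight $W$ must have width at least $W\kappa\kappa_s/C$.

### A. Sea quarks and gluons

We first show that the states outside the valence space can be eliminated exactly.

**Lemma 1.** *For small $\epsilon$ there are a Hermitian operator $H$ on the valence space and, for each $\chi$, a zero-momentum vector $\Phi$, such that uniformly in $L$*

$$
G(t)=\lambda^t\big[\langle\Phi,e^{-tH}\Phi\rangle+O(4^{-t})\big]. \tag{5}
$$

*Moreover $|\Phi(\rho)-\Phi^{(0)}(\rho)|\le C_\chi\epsilon\, e^{-|\rho|/2}$, where $\Phi^{(0)}$ is the finitely supported valence state created by $\bar\chi$ at zero couplings.*

The proof uses hyperplane decoupling [7,12] to construct an effective operator, in the spirit of Ref. [13]. It rests on two standard facts.

The first is convergence of the strong-coupling cluster expansion [10,14]. Give each link and plaquette its own complex couplings, of modulus at most a small $\epsilon_0$ that is independent of the lattice size. Then the partition function is nonzero. The expectation of a polynomial is analytic, has a thermodynamic limit, and is bounded in terms of the polynomial's degree and coefficients alone. The expansion converges because a polymer of $n$ links and plaquettes has activity at most $(C\epsilon_0)^n$.

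The second is the Schwarz lemma. Suppose a bounded analytic function on a polydisc vanishes to order $n$ when a group of variables is scaled to zero. Shrinking the radius of that group by a factor $\theta$ then improves the bound by $\theta^n$. We shrink the polydisc finitely many times, independently of $L$ and $\chi$.

*Proof.* Let the spatial couplings depend on position but not on time. Let the temporal couplings depend on the layer but not on position. Define $C_0=1$ and

$$
C_n=\frac{\Pi\,A\,(D_{n-1}/\lambda_{n-1})\,A\cdots(D_1/\lambda_1)\,A\,\Pi}{\langle{\rm vac}|A\,D_{n-1}A\cdots D_1A|{\rm vac}\rangle}.
$$

Apart from the factors $\lambda_k^{-1}$, each entry is a correlation function on $n$ slices. The entries are analytic, so the maximum principle bounds them by $C^n$.

*Spatial decay.* The nonzero spatial couplings join the sites into clusters. The theory factorizes over clusters, and each cluster conserves its light and strange quark numbers. An entry between $\alpha=(x,y)$ and $\alpha'=(x',y')$ thus vanishes unless $x$ is joined to $x'$ and $y$ to $y'$. Its Taylor series in the spatial couplings starts at order at least $d=\max(|x-x'|,|y-y'|)$. On a smaller polydisc we get $\|C_n\|\le C^n$ in the submultiplicative norm

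$$
\|K\|=\max_\alpha\sum_{\alpha'}|K(\alpha',\alpha)|\,e^{d(\alpha',\alpha)} .
$$

*Decoupling in time.* Let $o_k$ set the couplings of layer $k$ to zero. It replaces $D_k/\lambda_k$ by $\Pi$ in the numerator, and $D_k$ by $|{\rm vac}\rangle\langle{\rm vac}|$ in the denominator. Hence $o_kC_n=C_{n-k}C_k$.

The irreducible part $\Gamma_n=\prod_{k=1}^{n-1}(1-o_k)\,C_n$ vanishes to order $n-1$ in the temporal couplings. When all couplings are at most $\epsilon$ in modulus,

$$
\Gamma_1=1+O(\epsilon),\qquad\|\Gamma_n\|\le(C\epsilon)^{n-1}\quad(n\ge2).
$$

Expand $1=\prod_k[o_k+(1-o_k)]$, sort the terms by the last layer that is switched off, and then make all layers equal. This gives $C_n=\sum_{j=1}^n\Gamma_jC_{n-j}$.

*Solving the recursion.* The map $\Lambda\mapsto\sum_j\Gamma_j\Lambda^{1-j}$ is a contraction of the ball $\|\Lambda-1\|\le1/4$. Its fixed point $\Lambda=1+O(\epsilon)$ is analytic in the couplings. Since $\sum_j\Gamma_j\Lambda^{-j}=1$,

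$$
1-\sum_j\Gamma_j\zeta^j=Y(\zeta)(1-\zeta\Lambda),\qquad Y(\zeta)=\sum_j\Gamma_j\sum_{i=0}^{j-1}\zeta^i\Lambda^{i-j}.
$$

For $|\zeta|\le4$ we have $Y=1+O(\epsilon)$. Write $Y^{-1}=\sum_jy_j\zeta^j$, so that $y_j=\delta_{j0}+O(\epsilon4^{-j})$. The generating function of $C_n$ is $(1-\zeta\Lambda)^{-1}Y^{-1}$, and therefore

$$
C_n=\Lambda^n\mathcal N+O(4^{-n}),\qquad\mathcal N=\sum_j\Lambda^{-j}y_j=1+O(\epsilon). \tag{6}
$$

Define $H=-\mathcal N^{-1/2}(\ln\Lambda)\,\mathcal N^{1/2}$ by power series. It is analytic and bounded in norm on a fixed polydisc.

For physical couplings $C_n$ is Hermitian. By Eq. (6), the function

$$
(1-\zeta\Lambda)^{-1}\mathcal N-\mathcal N^\dagger(1-\zeta\Lambda^\dagger)^{-1}
$$

is then analytic for $|\zeta|<4$. It is also analytic for $|\zeta|>4/3$ and vanishes at infinity, so it is zero. Thus $\mathcal N$ and $\Lambda\mathcal N$ are Hermitian, and so is $H$. Equation (6) becomes $C_n=\mathcal N^{1/2}e^{-nH}\mathcal N^{1/2}+O(4^{-n})$.

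*General fields.* Apply the same expansion to the $t$ layers between source and sink. Sorting by the first and last layers switched off gives

$$
\lambda^{-t}G(t)=G_t^{\rm irr}+\sum_{i+n+j=t-1}\ \sum_x\langle T_xF_i,\,C_nF_j\rangle .
$$

Here $T_x$ is a translation. The vector $F_j$ is the irreducible part of the correlator between $\bar\chi$ and a valence boundary state on slice $j$, divided by $\lambda^j$.

Charge conservation in each cluster requires both hadrons in $F_j$, and the sink in $G_t^{\rm irr}$, to be joined to the support of $\bar\chi$. The Schwarz lemma gives

$$
|G_t^{\rm irr}|\le C_\chi(C\epsilon)^t,\qquad\sum_{x,y}|F_j(x,y)|\,e^{\max(|x|,|y|)}\le C_\chi(C\epsilon)^j .
$$

Equation (5) follows, with $\Phi$ the zero-momentum projection of $\sum_je^{(j+1/2)H}\mathcal N^{1/2}F_j$. This sum is analytic and bounded in the last weighted norm, which gives the estimate on $\Phi$. ∎

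If the moments of a compactly supported real signed measure are $O(4^{-t})$, its Cauchy transform is analytic outside the disc of radius $1/4$. The measure is then supported in $[-1/4,1/4]$. We apply this in the variable $e^{-(E-E_0)}$. **Below $E_0+\ln4$, the measure $\mu_\chi$ is exactly the spectral measure of $E_0+H$ in the vector $\Phi$.**

### B. KN scattering states

The same construction in the one-baryon and one-meson sectors, with $\lambda$ replaced by $(2\kappa)^3$ and $4\kappa\kappa_s$, gives operators $H_B$ and $H_M$. Their Fourier transforms give the exact dispersion relations.

It is convenient to restore the 70 missing one-site states as eigenvectors of $H$ with eigenvalue $8\kappa\kappa_s$. These auxiliary states are orthogonal to every $\Phi$.

Let $h$ be the following operator on $\ell^2(\mathbb Z^3;\mathbb C^{160})$:

- The nearest-neighbor hopping amplitude is $-1$, except on the six bonds at the origin, where it is $-\tau=-\sqrt{1-X/3}$.
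- There is a potential $v=rX/3$ on the six neighbors of the origin.
- The auxiliary states have energy 8.

Thus $h-\omega$ is supported on seven sites.

**Lemma 2.** *At zero total momentum and in infinite volume,*

$$
\hat H\equiv\frac{H}{\kappa\kappa_s}=h+R+V. \tag{7}
$$

*Here $R$ is an even Hermitian convolution kernel, $\kappa\kappa_s(\omega+R)=H_B\otimes1+1\otimes H_M$, and*

$$
|R(\rho)|\le Cr\epsilon\,e^{-|\rho|},\qquad|V(\rho',\rho)|\le Cr\epsilon\,e^{-(|\rho|+|\rho'|)/4}.
$$

*At fixed couplings the finite-volume kernels differ from these by $O(e^{-cL})$, and $\Phi$ converges as $L\to\infty$.*

*Proof. Connectedness.* Restore position-dependent spatial couplings. Equation (6) gives $\Lambda=\lim C_{n+1}C_n^{-1}$ and $\mathcal N=\lim\Lambda^{-n}C_n$. If the baryon and meson lie in different clusters, $C_n$ is a tensor product, and hence so are $\Lambda$ and $\mathcal N$. On such states $H=H_B\otimes1+1\otimes H_M$. Clusters containing neither hadron cancel in $C_n$.

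Let $\mathcal V=H-H_B\otimes1-1\otimes H_M$, with the auxiliary energy left out. It follows that each Taylor monomial in an entry of $H_B$, $H_M$ or $\mathcal V$ is connected and touches all the position arguments. Its degree in the spatial couplings is at least the diameter $\ell$ of those arguments.

Connected monomials of degree below $L/4$ cannot wind around the box, so their coefficients do not depend on $L$. This gives the $O(e^{-cL})$ estimate. The same argument applies to $\Phi$, for which every cluster must touch the support of $\bar\chi$.

*Order in $\kappa$.* If the spatial hoppings vanish, the static singlets decouple from the gauge field, and $C_n=1$ for any $\beta$. A single spatial hop changes the quark number of a site by one, so it cannot connect valence states. Hence all the entries vanish to second order in the spatial hoppings.

Subtract from each entry the term that is quadratic in the spatial hoppings and of order zero in all other couplings. By the Schwarz lemma the remainder is $O(\kappa^2\epsilon)$, and for $\ell\ge3$ it is $O(\kappa^2(C\epsilon)^{\ell-2})$. It is therefore at most $C\kappa^2\epsilon e^{-\ell}$. Summing over the displacement of the baryon gives the stated bounds. Parity makes $R$ even, because all 20 baryon states share one intrinsic parity, as do all 8 meson states.

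*The quadratic term.* At zero temporal couplings $C_n=C_1^n$, so $H=-\ln C_1$. We use $\int dU\,U_{cc'}U^\dagger_{d'd}=\delta_{cd}\delta_{c'd'}/3$ and $\int dU\,UU=0$. The link $xy$ in direction $j$ then contributes to the Haar average of $A$ the term

$$
\frac13\sum_{f,f',c,c'}\kappa_f\kappa_{f'}\,\big[\bar\psi^c_{fx}(1-\gamma_j)\psi^{c'}_{fy}\big]\big[\bar\psi^{c'}_{f'y}(1+\gamma_j)\psi^c_{f'x}\big].
$$

Changing to normal order produces on-site contractions. Each contains $(1-\gamma_j)(1+\gamma_j)=0$, so the term equals its normal-ordered form and has zero vacuum expectation.

Between valence states only upper light components and lower strange components survive, and $\gamma_j$ drops out. The term becomes $\frac13\sum_{c,c'}:\!J^{cc'}_{xy}J^{c'c}_{yx}\!:$, where

$$
J^{cc'}_{xy}=\kappa\sum_ia^\dagger_{xci}a_{yc'i}+\kappa_s\sum_\sigma b^\dagger_{yc'\sigma}b_{xc\sigma}.
$$

The $\kappa_s^2$ part needs two antiquarks and vanishes. Reordering the other parts gives

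$$
H^{(2)}=\sum_{\langle xy\rangle}\Big[-\kappa\kappa_s\,(m_x^\dagger m_y+m_y^\dagger m_x)+\frac{\kappa^2}3\sum_{i,j}Q_x^{ij}Q_y^{ji}\Big]. \tag{8}
$$

For a neighboring baryon and meson, $\sum Q_x^{ij}Q_y^{ji}=X$. By Eq. (2), a meson hopping onto the baryon's site acquires the factor $\tau$. Adding the auxiliary energy gives $\kappa\kappa_sh$. ∎

The second term of Eq. (8) is the nearest-neighbor exchange force also found between baryons in Ref. [7]. There the kinetic energy is $O(\kappa^3)$, so any attraction of order $\kappa^2$ binds. Here the meson's kinetic energy competes with the force at the same order.

Ordinary perturbation theory in $R+V$ cannot exclude a shallow bound state or a narrow resonance. For that we need a bound that holds at the thresholds, which $R$ splits and mixes. Put $w(\rho)=e^{-|\rho|/8}$ and

$$
\mathcal G(z)=w(\omega+R-z)^{-1}w,\qquad\mathcal U=w^{-1}(h-\omega+V)w^{-1},
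$$

$$
\Delta(z)=\det\big[1+(h-\omega)(\omega-z)^{-1}\big].
$$

Real $z$ is understood as $z+i0$.

**Lemma 3.** *Fix a parity, a real number $z_1$ and a compact interval of $r$. Suppose that in this parity sector $\Delta(z)\ne0$ for all real $z\le z_1$. Then, for small $\epsilon$, $\mathcal G$ and $(1+\mathcal G\mathcal U)^{-1}$ are uniformly bounded for ${\rm Im}\,z\ge0$, ${\rm Re}\,z\le z_1$. Below $E_0+\kappa\kappa_sz_1$, the measure $\mu_\chi$ is absolutely continuous, obeys Eq. (4), and vanishes for $E<E_{\rm th}$.*

*Proof.* Let ${\rm Im}\,z>0$. In the Fourier integral for $(\omega+R-z)^{-1}$, deform $p_j$ to $q_j=p_j-i\theta\sin p_j$, with $0\le\theta\le1/48$. This is the usual complex-distortion method. With $\xi^2=\sum_j\sin^2p_j$,

$$
{\rm Im}\,\omega(q)=-2\sum_j\sin p_j\,\sinh(\theta\sin p_j)\le-2\theta\xi^2 .
$$

The matrix $R(p)$ is analytic, even and periodic. Its gradient therefore vanishes at the eight points where $\xi=0$, and $\|R(q)-R(p)\|\le Cr\epsilon\,\theta\xi^2$. Since $R(p)$ is Hermitian, for small $\epsilon$ we obtain

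$$
\|(\omega(q)+R(q)-z)^{-1}\|\le(\theta\xi^2+{\rm Im}\,z)^{-1}. \tag{9}
$$

No singularity is crossed, so we may take $\theta=1/48$. The Fourier factor grows at most as $e^{(|\rho|+|\rho'|)/16}$, which the weights absorb. The function $\xi^{-2}$ is integrable in three dimensions. Hence $\mathcal G$ is bounded and continuous up to the real axis.

The integrands with and without $R$ differ by at most $C\min(\xi^{-2},r\epsilon\,\xi^{-4})$. So, as $\epsilon\to0$, $\mathcal G$ tends in norm to its value at $R=0$, uniformly in $z$.

At $R=V=0$, the operator $1+\mathcal G\mathcal U$ is invertible exactly when $\Delta\ne0$. There are no nonreal zeros because $h$ is Hermitian, and $\mathcal G\to0$ at large $|z|$. By compactness the inverse is uniformly bounded. This persists for small $\epsilon$, so

$$
w(\hat H-z)^{-1}w=(1+\mathcal G\mathcal U)^{-1}\mathcal G
$$

is uniformly bounded. As $\|w^{-1}\Phi\|\le C_\chi$, Stieltjes inversion gives absolute continuity and Eq. (4).

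Finally, $R(p)-R(0)=O(r\epsilon p^2)$, so the bottom $z_{\rm th}$ of the spectrum of $\omega+R$ is attained at $p=0$. Thus $E_0+\kappa\kappa_sz_{\rm th}=E_{\rm th}$ and $z_{\rm th}=-6+O(r\epsilon)$. The operator $\hat H-\omega-R$ is compact, so any spectrum below $z_{\rm th}$ is discrete. An absolutely continuous measure gives it no weight. ∎

### C. Negative-parity channel

The operator $h$ commutes with $X$, so we treat $X=-1$ and $X=3$ separately. The even functions on the seven sites consist of two cubic singlets and a doublet. Define

$$
g=\int_p\frac1{\omega-z},\qquad\phi=1+zg,\qquad g_E=\int_p\frac{(\cos p_1-\cos p_2)^2}{\omega-z}.
$$

The singlets are the origin $|0\rangle$ and the normalized sum $|1\rangle$ of its neighbors. Since $\omega|0\rangle=-\sqrt6\,|1\rangle$, the matrix elements in this basis are

$$
(\omega-z)^{-1}=\begin{pmatrix}g&-\phi/\sqrt6\\-\phi/\sqrt6&z\phi/6\end{pmatrix},\qquad h-\omega=\begin{pmatrix}v_0&\sqrt6(1-\tau)\\\sqrt6(1-\tau)&v\end{pmatrix}.
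$$

Here $v_0=0$ for $X=-1$ and $v_0=8$ for $X=3$. The singlet factor of $\Delta$ is

$$
\Delta_A=1+v_0g+\phi\,[\tau^2-1+v(z-v_0)/6]. \tag{10}
$$

In the two cases this reads

$$
X=-1:\qquad\Delta_A=1+\phi\,(6-rz)/18, \tag{11}
$$

$$
X=3:\qquad\Delta_A=(8-z)(g-r\phi/6). \tag{12}
$$

The doublet factor is $\Delta_E=1+vg_E$. To evaluate $\nu_E=g_E(-6)$, note that the cubic average of $6\sin^2p_1+2(\cos p_1-\cos p_2)^2$ is $(36-\omega^2)/6$. Hence $3\nu_T+2\nu_E=1$ and $\nu_E\simeq0.185$.

*Inside the band, $-6<z<6$.* Both ${\rm Im}\,g$ and ${\rm Im}\,g_E$ are positive, being integrals over the surface $\omega=z$ of nonnegative functions that do not vanish identically there. So $\Delta_E\ne0$. Expression (11) is real only if $rz=6$ or $z=0$, where it equals $1$ or $4/3$. The factor $g-r\phi/6$ in Eq. (12) is real only if $rz=6$, where it equals $-r/6$. There are no zeros for any $r$.

*At and below threshold, $z\le-6$.* Here $g>0$, $0<g_E\le\nu_E$, and

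$$
-\phi=\sum_{n\ge1}z^{-2n}\int_p\omega^{2n}>0,\qquad-\phi(-6)=\nu .
$$

For $X=3$ both factors are positive. For $X=-1$, the series shows that $|\phi|$ and $|z\phi|$ increase as $z$ rises to $-6$. Expression (11) therefore decreases strictly from 1 to

$$
\Delta_A(-6)=1-\nu(1+r)/3 .
$$

This is positive exactly when $r<r_-$. In that range we also have $\Delta_E\ge1-r\nu_E/3>0$. Lemma 3 with $z_1=5.5$ proves (a) for negative parity, apart from its last sentence.

*Bound states.* For $r>r_-$, Eq. (11) has a unique zero $z_-<-6$, given by

$$
|\phi(z_-)|\,(6+r|z_-|)=18. \tag{13}
$$

The ratio $(|z_-|-6)/r$ is continuous and positive, and tends to $1/3$ as $r\to\infty$. It is thus bounded below for $r\ge r_-+\delta$.

The corresponding eigenvector of $h$ has a nonzero component along $|1\rangle$. Otherwise it would also vanish at the origin and be an eigenvector of $\omega$. As $r\to\infty$ it tends to $|1\rangle$, so this component is bounded below as well.

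The internal state may be any state with $X=-1$. In terms of isospin and four-quark spin,

$$
[31]=(0,1)\oplus(1,0)\oplus(1,1)\oplus(1,2)\oplus(2,1).
$$

Adding the $\bar s$ spin gives total spin $1/2$ for both $I=0$ and $I=1$. For either choice, let $\bar\chi$ be the product of baryon and meson fields on neighboring sites that creates $|1\rangle$ with this internal state. By Lemma 1, the overlap of $\Phi$ with the eigenvector is bounded below.

Since $\|R+V\|\le Cr\epsilon$, the part of the eigenvector outside the spectral window $|\hat H-z_-|\le MCr\epsilon$ has norm at most $1/M$. For a large fixed $M$, the vector $\Phi$ therefore has weight in this window. For small $\epsilon$ the window lies below the essential spectrum, which starts at $-6+O(r\epsilon)$. The weight belongs to a bound state, and (b) follows for negative parity.

For $r$ near 1 the outcome agrees with Refs. [1,3]. It also excludes, in this regime, the nearly degenerate pentaquark that Ref. [1] left open.

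### D. Positive-parity channel

Odd functions vanish at the origin and form a triplet on its neighbors. The only factor of $\Delta$ is

$$
\Delta_T=1+\frac{rX}3\,g_T,\qquad g_T=\int_p\frac{2\sin^2p_1}{\omega-z}.
$$

Inside the band ${\rm Im}\,g_T>0$, so $\Delta_T\ne0$. Below the band, $g_T$ increases from 0 to $\nu_T$. Thus $\Delta_T$ has no zero with $z<6$ if $r<r_+$, and Lemma 3 with $z_1=5.5$ applies.

For $r>r_+$ and $X=-1$ there is a unique zero $z_+<-6$, given by

$$
r\,g_T(z_+)=3. \tag{14}
$$

Again $(|z_+|-6)/r\to1/3$ as $r\to\infty$, and the eigenvector concentrates on the six neighbors. The triplet and spin $1/2$ couple to $J=1/2$. The argument of Sec. III C then proves (b) for positive parity. Since $r_+>r_-$, the first pentaquark to bind as the antiquark is made heavier has negative parity.

It remains to prove the last sentence of (a). Let $1\le r\le2.9$ and $z\ge6$, where $g$, $\phi$, $g_E$ and $g_T$ are negative. For $X=-1$ every factor of $\Delta$ is at least 1. For $X=3$, the factors $\Delta_E$ and $\Delta_T$ are at least $1-r\nu_T>0$.

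For the remaining factor, the Cauchy–Schwarz inequality gives $(1/|g|)'\ge1$. Hence $|\phi|/|g|=z-1/|g|$ is nonincreasing, and

$$
\frac{r|\phi|}{6|g|}\le\frac{r\nu}{1+\nu}<1 .
$$

So the only zero of $\Delta$ is the auxiliary one at $z=8$, and Lemma 3 applies with $z_1=7$. Above 7 the spectrum of $h$ consists of exactly 70 states. The same is true of $\hat H$ for small $\epsilon$, and these are its auxiliary states, which carry no weight. Since $E_{\rm th}+1<E_0+\ln4$, part (a) is proved.

### E. Volume dependence

Reference [1] obtained the $1/L^3$ law for noninteracting hadrons. To include the interaction we separate the zero modes, as in Lüscher's analysis of threshold levels [15].

Fix couplings with $r\le r_--\delta$. We use the infinite-volume kernels in the box. The resulting $O(e^{-cL})$ error is harmless, because the levels found below are separated from the rest by a power of $L$.

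The lowest eigenvectors of $\omega+R$ are constant functions $L^{-3/2}\eta$, where $\eta$ ranges over a space of some dimension $n_0$. Let $\mathcal G_L(z)$ be the finite-volume version of $\mathcal G(z)$ with these modes removed.

Consider real $z\le z_{\rm th}+O(L^{-5/2})$. The terms with $p\ne0$ in the momentum sum for $\mathcal G_L$ are bounded by $C/p^2$. The remaining $p=0$ modes contribute $O(L^{-3})$. Convergence of the Riemann sums gives, uniformly in this range,

$$
\mathcal G_L(z)-\mathcal G(\min(z,z_{\rm th}))\to0,\qquad\|\partial_z\mathcal G_L\|\le\frac C{L^3}\sum_{p\ne0}|p|^{-4}=O(L).
$$

By Lemma 3, $1+\mathcal G_L\mathcal U$ has a bounded inverse for large $L$.

Write an eigenvector of $\hat H$ as $\Psi=L^{-3/2}\eta+\Psi'$, with $\Psi'$ orthogonal to the removed modes. The eigenvalue equation is equivalent to

$$
w\Psi=L^{-3/2}(1+\mathcal G_L\mathcal U)^{-1}w\eta,\qquad(z-z_{\rm th})\,\eta=L^{-3}\,\Theta_L(z)\,\eta, \tag{15}
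$$

where

$$
\langle\eta',\Theta_L\eta\rangle=\langle w\eta',\mathcal U(1+\mathcal G_L\mathcal U)^{-1}w\eta\rangle .
$$

The matrix $\Theta_L$ is Hermitian and bounded, and its derivative is $O(L)$. Each eigenvalue of $z-z_{\rm th}-L^{-3}\Theta_L(z)$ is therefore strictly increasing and crosses zero once. There are exactly $n_0$ levels in the range, all at $z_{\rm th}+O(L^{-3})$.

For these levels,

$$
\|\Psi'\|^2=\langle\mathcal Uw\Psi,\,\partial_z\mathcal G_L\,\mathcal Uw\Psi\rangle=O(L^{-2}).
$$

Their vectors $\eta$ are thus asymptotically orthonormal. Summing $|\langle\Phi,\Psi\rangle|^2$ over the levels gives

$$
\lim_{L\to\infty}L^3W_\chi(L)=\sum_\eta|\langle\Phi,\Psi_\eta\rangle|^2,\qquad\Psi_\eta=w^{-1}\big(1+\mathcal G(z_{\rm th})\,\mathcal U\big)^{-1}w\eta, \tag{16}
$$

where $\eta$ runs over an orthonormal basis.

To see that the limit can be positive, let $\epsilon\to0$. Then $\Psi_\eta$ approaches the threshold solution of $h\Psi=-6\Psi$. Eliminating $\Psi(0)$ leaves the free equation with a potential $v+1-\tau^2=X(1+r)/3$ on the six neighbors. Since $\langle1|(\omega+6)^{-1}|1\rangle=\nu$, the solution on those sites is

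$$
\big[1+\nu X(1+r)/3\big]^{-1}\eta .
$$

This matrix is positive definite for $r<r_-$. A field that creates $|1\rangle\otimes\eta$ therefore has $W_\chi^*>0$ for small $\epsilon$.

In case (b), the bound state is an isolated atom of the infinite-volume measure. The finite-volume measures converge weakly, because their moments converge. Their weight in a small interval around the atom tends to its positive mass. This completes the proof of the theorem. ∎

## IV. CONCLUSION

In strongly coupled lattice QCD with heavy dynamical Wilson quarks, $uudd\bar s$ binding is decided by a competition between meson hopping and quark exchange. For $\kappa/\kappa_s$ below $3/\nu-1\simeq4.81$, no interpolating field couples to a bound pentaquark, to a state at threshold, or to a narrow low-lying resonance. This range includes the flavor-symmetric point. The lowest levels then obey the $1/L^3$ law used in Ref. [1], with the interacting coefficient (16).

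The range is sharp in the limit of small couplings. Spin-$1/2$ pentaquarks with $I=0$ and $I=1$ are bound above it, first with negative parity and then, above $3/\nu_T\simeq14.3$, with positive parity as well.

We have not estimated $\epsilon_*$, and the proof does not reach light quarks or the continuum limit. It therefore does not decide the existence of the physical $\Theta^+$. Nor is part (b) a prediction for physical charm, where a recent simulation finds no $S$-wave $\bar DN$ bound state [16].
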